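# Sparse continuous Lyapunov models are identifiable from the covariance alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium covariance of an Ornstein–Uhlenbeck process with drift $M$ and diagonal noise matrix $C$ solves $M\Sigma+\Sigma M^\top+C=0$. We prove that for a generic sparse connected system, $\Sigma$ determines the causal graph, and determines $(M,C)$ up to the unit of time: the true drift is the unique sparsest solution. Neither the graph nor the noise variances are assumed known, and feedback cycles of all lengths are allowed. The degree may be a constant fraction of the least number of variables with which a variable is correlated, which is optimal up to the constant. For a known graph, we also give a general combinatorial criterion for generic identifiability and a sharp threshold for random digraphs.

## 1. Introduction

Graphical continuous Lyapunov models [2, 3] treat each observation as one snapshot of a linear diffusion in equilibrium. Its covariance $\Sigma=\Sigma(M,C)$ solves
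$$M\Sigma+\Sigma M^\top+C=0,\tag{1}$$
where $M$ is stable and $C$ is positive diagonal. The basic question is what $\Sigma$ reveals about $M$. Multiplying $(M,C)$ by a positive scalar does not change $\Sigma$, so recovery up to scale is the most one can ask.

A digraph $G$ on a set $V$ of $p$ vertices has no loops, but may have 2-cycles. Let $\mathbb R^G$ be the space of matrices with $M_{ji}=0$ whenever $i\ne j$ and $i\to j\notin G$. The diagonal is free. We write $e(G)$ for the number of edges. *Degree* means in-degree plus out-degree, and *connected* means weakly connected.

Each vertex is its own ancestor. Two vertices are *linked* if they have a common ancestor, that is, if a trek joins them. Put
$$\tau(G)=\min_{v\in V}\#\{w\in V: w\text{ is linked to }v\}.$$
The formula $\Sigma=\int_0^\infty e^{sM}Ce^{sM^\top}ds$ shows that $\Sigma_{ij}=0$ for unlinked pairs, and that $\Sigma_{ij}>0$ for linked pairs when all edge weights are positive. So $\tau(G)$ is the least number of nonzero entries in a row of a generic $\Sigma$. We call $G$ *rooted* if one vertex is an ancestor of all vertices. This is equivalent to $\tau(G)=p$, and it holds for all strongly connected graphs.

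### Previous results

* **Known graph and known $C$.** Dettling, Homs, Améndola, Drton and Hansen [1] proved that $M$ is globally identifiable exactly when $G$ has no 2-cycle. For generic identifiability they showed that $e(G)$ must not exceed the number of linked pairs of distinct vertices. Vicente and Salehkaleybar [4] proved generic identifiability when the 2-cycles are vertex-disjoint and each has its own witness, a vertex that lies in no 2-cycle and is adjacent to exactly one of its ends.
* **Unknown graph and known $C$.** Améndola, Boege, Hollering and Misra [5] characterized model equivalence among acyclic graphs. Dettling, Drton and Kolar [6] proved support recovery for the lasso under an irrepresentability condition.
* **Unknown $C$.** Van Seeventer and Salehkaleybar [7] studied the signs of the drift entries for a known graph. Recovery of $(M,C)$ up to scale has been obtained from additional data. Recke and Hansen [8] use a higher cumulant of non-Gaussian noise. Salehkaleybar [9] uses one intervention per strong component, for rooted graphs and under nondegeneracy assumptions.

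### New results

For an integer $\Delta\ge1$, consider the condition
$$\tau(G)\ge 22(\Delta+2),\qquad\text{or}\qquad G\text{ is rooted and }p\ge10(\Delta+2).\tag{$*$}$$

**Theorem 1 (graph, drift and noise).** *Let $G$ be a connected digraph of maximum degree at most $\Delta$ that satisfies $(*)$. Let $C$ be positive diagonal. For all stable $M\in\mathbb R^G$ outside a proper algebraic subset, $\Sigma=\Sigma(M,C)$ has the following property.*

*Suppose $M'\Sigma+\Sigma M'^\top+C'=0$, where $M'$ is any real matrix and $C'$ is any positive diagonal matrix. If the graph of $M'$ has at most $e(G)$ edges, or has maximum degree at most $\Delta$, then*
$$(M',C')=\gamma\,(M,C)\quad\text{for some }\gamma>0.$$

Thus every edge and its direction can be recovered from Gaussian observational data. To my knowledge, this is the first general result that recovers a cyclic graph and its unknown noise variances from $\Sigma$ alone.

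The next two theorems concern generic identifiability for a known graph, the problem left open in [1].

**Theorem 2 (known graph and noise).** *Suppose the vertices of $G$ can be ordered so that, for every $v$, the number of edges between $v$ and earlier vertices is at most the number of earlier vertices linked to $v$ in $G$. Then, for every known positive diagonal $C$, a generic stable $M\in\mathbb R^G$ is determined within $\mathbb R^G$ by $\Sigma$. Such an order exists whenever the maximum degree is at most $\tau(G)/2$.*

Summing the hypothesis over $v$ gives exactly the necessary condition of [1]. Graphs without 2-cycles satisfy the hypothesis in any order. The criterion of [4] is also a special case: list the vertices outside 2-cycles first, and in each 2-cycle list first the end adjacent to the witness.

**Theorem 3 (sharp threshold).** *Include each of the $p(p-1)$ possible edges independently with fixed probability $q\in(0,1)$. With probability tending to one as $p\to\infty$:*

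* *if $q<1/2$, then given $G$, a generic pair $(M,C)$ is determined by $\Sigma$ up to scale;*
* *if $q>1/2$, then $M$ is not identifiable even given $G$ and $C$.*

**Sharpness.** Every tournament is rooted, has degree $p-1$, and realizes every positive definite matrix [1]. So the constants $22$ and $10$ in $(*)$ cannot be replaced by any number below $1$.

Nor can $\tau(G)$ be replaced by $p$. The path $1\to2\leftarrow3\to4\leftarrow\cdots$ has degree $2$ and $3p-1$ parameters, but fewer than $5p/2$ nonzero entries $\Sigma_{ij}$ with $i\le j$.

We do not classify all dense graphs, and we do not give an efficient search algorithm.

**Method.** We grow a spanning tree leaf by leaf and track the dimension of the space of sparse solutions of (1). A commutator argument shows that, once the tree is large, this dimension drops at each step until only multiples of $M$ remain (Lemma 14). The argument rests on an uncertainty principle for $\Sigma$ (Lemma 6), which we prove by continuing $\Sigma$ to unstable drifts.

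The reduction to rank conditions and the specialization to acyclic subgraphs follow [1, 8]. Lemma 8 is the classical elimination of a fast variable [10]. Adding one vertex at a time is analogous to Henneberg's construction in rigidity theory.

## 2. Reduction to a rigidity statement

Let $\Theta_G$ be the set of pairs $(M,C)$ with $M\in\mathbb R^G$ stable and $C=\operatorname{diag}(c_i)$ positive. *Generic* means outside the zero set of a nonzero polynomial. The map $\Sigma(M,C)$ is rational, and it is defined whenever no two eigenvalues of $M$, equal or distinct, sum to zero.

For $I\subseteq V$, let $\mathbb R^I$ be the span of the unit vectors $e_i$, $i\in I$. The adjacency matrix $B$ has $B_{ji}=1$ if $i\to j$ is an edge, and $B_{ji}=0$ otherwise.

Write $\mathcal L_NX=NX+XN^\top$. For a digraph $F$, which describes the support of a competing drift, define
$$\mathcal D_F(\Sigma)=\{N\in\mathbb R^F:\mathcal L_N\Sigma\text{ is diagonal}\},\qquad \mathcal K_F(\Sigma)=\{N\in\mathbb R^F:\mathcal L_N\Sigma=0\}.$$
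If $\Sigma$ is indexed by a subset $S$ of the vertices, $F$ stands for the induced subgraph $F[S]$. We use two elementary principles.

**Specialization.** Suppose a homogeneous linear system has coefficients that are rational in some parameters. Its generic nullity is at most its nullity at any point where it is defined. It is also at most the nullity of any limit of such systems, even after rescaling unknowns and equations. Both facts follow by considering a nonzero minor. In particular, we may specialize to unstable $M$.

**Rescaling.** For positive diagonal $\Omega$, we have $\Sigma(\Omega M\Omega^{-1},\Omega C\Omega)=\Omega\Sigma\Omega$, and the spaces $\mathcal D_F$ and $\mathcal K_F$ are conjugated by $\Omega$. Rescaling acts transitively on the matrices $C$. So an invariant property that holds for generic $(M,C)$ also holds, for each fixed $C$, for generic $M$. In the same way, on a tree we may fix all edge weights to be $1$.

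Let $d(G,F)$ be the dimension of $\mathcal D_F(\Sigma)$ for generic $(M,C)\in\Theta_G$. Adding edges to $G$ cannot increase it. Call $G$ **$F$-rigid** if $d(G,F)\le1$, with equality only if $G\subseteq F$. Equivalently, $\mathcal D_F(\Sigma)\subseteq\mathbb RM$ generically. A single vertex is $F$-rigid.

**Theorem 4.** *A connected digraph $G$ that satisfies $(*)$ is $F$-rigid for every digraph $F$ on $V$ of maximum degree at most $\Delta$.*

Here the degree of $G$ is not bounded. This lets us exchange the roles of the true graph and its competitor.

**Proof of Theorem 1 from Theorem 4.** For a digraph $H$ on $V$, let $\mathcal X_H$ be the real Zariski closure of $\Sigma(\Theta_H)$. It is irreducible, and its dimension is the generic rank of the parametrization (see [11, §2.8] for the dimension theory). The kernel of the differential consists of the pairs $(N,D)$ with $N\in\mathbb R^H$, $D$ diagonal and $\mathcal L_N\Sigma+D=0$. Hence
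$$\dim\mathcal X_H=e(H)+2p-d(H,H)\le e(H)+2p-1.$$
By Theorem 4, equality holds for $H=G$.

Suppose $e(H)\le e(G)$ and $\mathcal X_G\subseteq\mathcal X_H$. Dimension and irreducibility give $\mathcal X_G=\mathcal X_H$ and $e(H)=e(G)$. The two graphs therefore have the same linked pairs, so $H$ is connected and satisfies $(*)$. The condition $\mathcal D_G(\Sigma)\ne0$ is Zariski closed and holds on $\Sigma(\Theta_G)$, hence on $\mathcal X_H$. Thus $d(H,G)\ge1$. Theorem 4, applied to $H$ with $F=G$, gives $H\subseteq G$. So $H=G$.

Consequently, for generic $(M,C)\in\Theta_G$:

1. $\Sigma\notin\mathcal X_H$ for every $H\ne G$ with $e(H)\le e(G)$;
2. $\mathcal D_F(\Sigma)\subseteq\mathbb RM$ for every $F$ of maximum degree at most $\Delta$.

Let $(M',C')$ be as in Theorem 1, and let $H$ be the graph of $M'$. Lyapunov's theorem shows that $M'$ is stable, so $\Sigma\in\mathcal X_H$. If $e(H)\le e(G)$, then $H=G$ by item 1. In both cases, then, $H$ has maximum degree at most $\Delta$. Item 2 gives $M'=\gamma M$, so $C'=\gamma C$ and $\gamma>0$. Rescaling gives the statement for each fixed $C$. ∎

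Item 1 also gives a consistent estimator. Given $n$ independent observations, choose a graph $H$ with fewest edges such that $\Sigma(\Theta_H)$ comes within $n^{-1/3}$ of the sample covariance. The sampling error is $O_P(n^{-1/2})$ and each $\mathcal X_H$ is closed. So for generic parameters this graph equals $G$ with probability tending to one.

## 3. Independence properties of a generic covariance

For a nonempty set $S\subseteq V$ with complement $U$, define
$$\Gamma=\begin{pmatrix}\mathrm{Id}_S&-M_{SU}M_{UU}^{-1}\end{pmatrix},\qquad \Gamma M=\begin{pmatrix}M^S&0\end{pmatrix},\qquad C^S=\Gamma C\Gamma^\top,\qquad \Sigma^S=\Sigma(M^S,C^S).$$
These are rational in $(M,C)$ and defined near $M=-\mathrm{Id}$. We have $\Sigma^V=\Sigma$. The construction is Gaussian elimination, so it can be done one vertex at a time. The matrix $C^S$ need not be diagonal.

**Lemma 5 (resonance).** *Let $\mathcal P$ be a set of disjoint two-element subsets of $S$, each linked in $G$. There is a matrix $\Sigma^0$ whose nonzero entries are exactly the diagonal entries and the entries $(k,l)$ with $\{k,l\}\in\mathcal P$, and which is a limit of matrices $\Sigma^S(B-\Lambda,C)$ with $\Lambda$ and $C$ real diagonal.*

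*Proof.* Since $\Sigma^S$ is unchanged when $(M,C)$ is multiplied by a scalar, we may use $M=\epsilon B+\operatorname{diag}(d)$. Fix $d_h=-1$ for $h\notin S$. Let $\mu^0$ be a generic point of
$$\mathcal A=\{\mu\in\mathbb R^S:\mu_k+\mu_l=0\text{ for all }\{k,l\}\in\mathcal P\}.$$
Its coordinates are distinct and nonzero, and $\mu^0_k+\mu^0_l=0$ only for pairs in $\mathcal P$.

For $(\epsilon,d_S)$ near $(0,\mu^0)$, the matrix $M^S$ has real analytic eigenvalues $\mu_k$ and left eigenvectors $w_k$, normalized by $w_k(k)=1$. At $\epsilon=0$ we have $\mu=d_S$ and $w_k=e_k$. By the inverse function theorem we may use $(\epsilon,\mu)$ as coordinates, with $d_S=\mu+O(\epsilon)$.

Put $u_k=\Gamma^\top w_k\in\mathbb R^V$. Then $u_k^\top M=(\mu_kw_k^\top\ \ 0)$. For $h\ne k$ this says
$$\rho_h\,u_k(h)=\epsilon\sum_{j:\,h\to j}u_k(j),\qquad \rho_h=\begin{cases}\mu_k-d_h,&h\in S,\\ 1,&h\notin S.\end{cases}$$
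Iterating shows that $u_k(h)=0$ unless $h$ is an ancestor of $k$. For an ancestor,
$$u_k(h)=\epsilon^{\operatorname{dist}(h,k)}\big(g_{kh}(\mu)+O(\epsilon)\big).\tag{2}$$
Here $g_{kh}$ is the sum, over shortest directed paths from $h$ to $k$, of $\prod_j(\mu_k-\mu_j)^{-1}$, where $j$ ranges over the vertices of the path in $S\setminus\{k\}$. This rational function is positive when $\mu_k$ is strictly the largest coordinate, which happens on a nonempty open subset of $\mathcal A$. Hence $g_{kh}(\mu^0)\ne0$.

The Lyapunov equation for $\Sigma^S$ gives
$$(\mu_k+\mu_l)\,w_k^\top\Sigma^Sw_l=-\sum_{h\in V}c_h\,u_k(h)u_l(h).\tag{3}$$
For $\{k,l\}\in\mathcal P$, let $n_{kl}\ge1$ be the least value of $\operatorname{dist}(h,k)+\operatorname{dist}(h,l)$ over common ancestors $h$. By (2), the right side of (3) is $\epsilon^{n_{kl}}(\eta_{kl}(\mu,c)+O(\epsilon))$, where $\eta_{kl}(\mu^0,\cdot)$ is a nonzero linear form. Fix a positive $c$ at which none of these forms vanishes.

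Obtain $\mu$ from $\mu^0$ by adding $\epsilon^{n_{kl}}$ to one coordinate of each pair in $\mathcal P$, and let $\epsilon\to0$. By (3), $w_k^\top\Sigma^Sw_l$ tends to $\eta_{kl}(\mu^0,c)$ for pairs in $\mathcal P$, to $-c_k/(2\mu_k^0)$ for $k=l$, and to $0$ otherwise. Since $w_k\to e_k$, the entries of $\Sigma^S$ have the same limits. ∎

**Lemma 6 (uncertainty principle).** *Fix a subspace $L\subseteq\mathbb R^V$ and a set $I\subseteq V$ with $\dim L+|I|\le\tau(G)$. Then generically*
$$L\cap\Sigma\,\mathbb R^I=0.$$
*This remains true if all edge weights are fixed to be $1$.*

*Proof.* Choose a maximal $I_0\subseteq I$ whose unit vectors are independent modulo $L$. Then $L_0=L+\mathbb R^{I_0}$ contains $\mathbb R^I$.

For each $i\in I\setminus I_0$ in turn, choose a vertex $\phi(i)$ linked to $i$ such that $e_{\phi(i)}$ is outside the span of $L_0$ and the vectors chosen before. This is possible because that span has dimension less than $\tau(G)$. The pairs $\{i,\phi(i)\}$ are disjoint. Apply Lemma 5 to them, with $S=V$.

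For $i\in I_0$, the vector $\Sigma^0e_i$ is a nonzero multiple of $e_i$. For $i\in I\setminus I_0$, it is a nonzero multiple of $e_{\phi(i)}$ modulo $L_0$. So these columns are independent modulo $L$, and specialization finishes the proof. ∎

For $A\subseteq V$ we write $M_A=M_{AA}$, $C_A=C_{AA}$ and $\Sigma_A=\Sigma(M_A,C_A)$. Thus $\Sigma_A$ is the covariance of the isolated subsystem on $A$, which need not be a block of $\Sigma$.

**Lemma 7.** *Let $V=A\sqcup\{v\}$, and suppose $v$ is linked to $n$ vertices of $A$. Put*
$$y=M_{Av}+\Sigma_AM_{vA}^\top,\qquad x(t)=(t-M_A)^{-1}y.$$
*Generically, as $t$ ranges over any infinite set of positive numbers, the vectors $x(t)$ span a space of dimension at least $n$.*

*Proof.* A linear form that vanishes on infinitely many $x(t)$ vanishes on all of them. Expanding at $t=\infty$ shows that their span is that of $y,M_Ay,M_A^2y,\dots$. So it suffices to find one parameter value at which $M_A$ has distinct eigenvalues and $w^\top y\neq0$ for $n$ independent left eigenvectors $w$.

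Take $M_A=\epsilon B_{AA}+\operatorname{diag}(d)$ with generic negative eigenvalues $\mu_k$ and small $\epsilon>0$. By (2), applied to $G[A]$ with $S=A$ and $\mathcal P=\emptyset$, we have $w_k(h)\ne0$ whenever $h$ is an ancestor of $k$ in $G[A]$. Equation (1) gives $\Sigma_Aw_k=\Phi_kC_Aw_k$, where
$$\Phi_k=(-\mu_k-M_A)^{-1}=\int_0^\infty e^{s(\mu_k+M_A)}ds.$$
The entry $(\Phi_k)_{uh}$ is positive whenever $h$ is an ancestor of $u$ in $G[A]$. Now
$$w_k^\top y=\sum_jw_k(j)M_{jv}+\sum_{u,h}(\Phi_k)_{uh}\,w_k(h)\,M_{vu}\,c_h.$$
Suppose $k$ is linked to $v$. Then, within $G[A]$, either a child of $v$ is an ancestor of $k$, or a parent of $v$ has a common ancestor with $k$. In both cases $w_k^\top y$ is a nonzero polynomial in the $c_h$ and the weights of the edges at $v$. Choose these so that all $n$ polynomials are nonzero. ∎

## 4. Known noise: proof of Theorem 2

**Lemma 8.** *Let $v\notin S$ and let $(M,C)\in\Theta_G$ be near $(-\mathrm{Id},\mathrm{Id})$. Then $\Sigma^S\oplus1$ is a limit of diagonal rescalings of matrices $\Sigma^{S\cup\{v\}}(M_t,C_t)$, with $M_t\in\mathbb R^G$ and $C_t$ diagonal.*

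*Proof.* Write
$$M^{S\cup\{v\}}=\begin{pmatrix}M_0&\beta\\ \alpha^\top&m\end{pmatrix},\qquad C^{S\cup\{v\}}=\begin{pmatrix}C_0&g\\ g^\top&c\end{pmatrix}.$$
Obtain $(M_t,C_t)$ by dividing row $v$ of $M$ by $t$ and $C_{vv}$ by $t^2$. This divides $\alpha,m,g$ by $t$ and $c$ by $t^2$. Write the resulting covariance as $\begin{pmatrix}\Sigma'&x\\ x^\top&s/t\end{pmatrix}$. Its Lyapunov equation is
$$\begin{aligned}\mathcal L_{M_0}\Sigma'+\beta x^\top+x\beta^\top+C_0&=0,\\ tM_0x+s\beta+\Sigma'\alpha+mx+g&=0,\\ 2t\alpha^\top x+2ms+c&=0.\end{aligned}$$
At $t=0$ we get $s=-c/(2m)>0$ and $x=-(\Sigma'\alpha+g+s\beta)/m$. The first equation then becomes the Lyapunov equation with drift $M_0-\beta\alpha^\top/m=M^S$ and noise
$$C_0-(\beta g^\top+g\beta^\top)/m+c\beta\beta^\top/m^2=C^S.$$
So this square linear system is nonsingular at $t=0$. Its solution converges as $t\to0$, with $\Sigma'\to\Sigma^S$. Rescale coordinate $v$ by $\sqrt{t/s}$. ∎

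**Proposition 9.** *Let $G$ and $F$ be digraphs on an ordered vertex set. For a vertex $v$, let $S$ be the set of earlier vertices, and let $I$ and $J$ be the sets of $F$-parents and $F$-children of $v$ in $S$. Suppose that for each $v$ there is an injection*
$$\phi:I\cap J\to S\setminus(I\cup J)$$
*with $\phi(i)$ linked to $i$ in $G$. Then $\mathcal K_F(\Sigma)=0$ generically on $\Theta_G$.*

*Proof.* We show by induction that $\mathcal K_F(\Sigma^S)=0$ generically for every initial segment $S$. This is clear for $|S|=1$. Let $v$ be the next vertex, and let
$$\begin{pmatrix}N&b\\ a^\top&\nu\end{pmatrix}\in\mathcal K_F(\Sigma^S\oplus1),\qquad a\in\mathbb R^I,\quad b\in\mathbb R^J.$$
Then $N=0$ by induction, $\nu=0$, and $\Sigma^Sa+b=0$.

Apply Lemma 5 to the pairs $\{i,\phi(i)\}$ and consider the equation $\Sigma^0a+b=0$. For $i\in I\setminus J$, coordinate $i$ gives $a_i=0$. For $i\in I\cap J$, coordinate $\phi(i)$ gives $a_i=0$. By specialization, $\Sigma^Sa+b=0$ generically forces $a=b=0$.

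Thus $\mathcal K_F(\Sigma^S\oplus1)=0$ generically. Lemma 8, rescaling and specialization complete the induction. ∎

**Lemma 10.** *Let $F$ have maximum degree at most $\Delta$, and let $S\subsetneq R$ be vertex sets with $|R|\ge2\Delta$. Then some $v\in R\setminus S$ is joined to $S$ by at most $|S|$ edges of $F$.*

*Proof.* Otherwise, with $k=|S|$, every vertex of $R\setminus S$ is joined to $S$ by at least $k+1$ edges. Then $k<\Delta$ and $k\Delta\ge(|R|-k)(k+1)>\Delta(k+1)$, which is absurd. ∎

**Proof of Theorem 2.** Apply Proposition 9 with $F=G$. At least $|I|+|J|$ earlier vertices are linked to $v$, so at least $|I\cap J|$ of them lie outside $I\cup J$. Each $i\in I\cap J$ has the same ancestors as $v$, so the injection $\phi$ exists. Hence $\mathcal K_G(\Sigma)=0$ generically. By rescaling this holds for each fixed $C$, which is the claimed identifiability.

Now let $G$ have maximum degree $\Delta\le\tau(G)/2$. A *source* is a vertex in a strong component with no incoming edges. Every vertex descends from a source. The vertices linked to a source $r$ are exactly its descendants $\operatorname{De}(r)$, so $|\operatorname{De}(r)|\ge\tau(G)$.

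We build the order greedily. Given an initial segment $S\ne V$, choose a source $r$ with $R=\operatorname{De}(r)\not\subseteq S$. Lemma 10 gives $v\in R\setminus S$ joined to $S\cap R$ by at most $|S\cap R|$ edges. Every vertex of $S\cap R$ is linked to $v$. A neighbour of $v$ outside $R$ is linked to $v$ and contributes only one edge, because no edge leaves $R$. So $v$ can be placed next. ∎

## 5. Gluing rigid graphs

Let $V=A\sqcup Z$. Choose parameters in $\Theta_{G[A]}$ and $\Theta_{G[Z]}$, and any blocks $M_{AZ},M_{ZA}$ allowed by $G$. Let $X$ be the unique solution of
$$M_AX+XM_Z^\top+M_{AZ}\Sigma_Z+\Sigma_AM_{ZA}^\top=0.\tag{4}$$

**Lemma 11 (weak coupling).** *The number $d(G,F)$ is at most the dimension of the space of $N\in\mathbb R^F$ such that $N_A\in\mathcal D_F(\Sigma_A)$, $N_Z\in\mathcal D_F(\Sigma_Z)$ and*
$$N_AX+XN_Z^\top+N_{AZ}\Sigma_Z+\Sigma_AN_{ZA}^\top=0.\tag{5}$$

*Proof.* Multiply $M_{AZ}$ and $M_{ZA}$ by $\epsilon$. The covariance then has diagonal blocks $\Sigma_A+O(\epsilon)$ and $\Sigma_Z+O(\epsilon)$, and $(A,Z)$ block $\epsilon X+O(\epsilon^2)$. In the equations defining $\mathcal D_F$, write the off-diagonal blocks of the unknown as $\epsilon N_{AZ}$ and $\epsilon N_{ZA}$, and divide the $(A,Z)$ equations by $\epsilon$. The limit as $\epsilon\to0$ is the stated system. ∎

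For $z\in Z$, let $I_z$ and $J_z$ be the sets of $F$-parents and $F$-children of $z$ in $A$. Put
$$W_z=\mathbb R^{J_z}+\Sigma_A\mathbb R^{I_z}.$$

**Lemma 12 (gluing).** *Let $G[A]$ and $G[Z]$ be $F$-rigid. Suppose that for some integer $k$:*

* *$|I_z|+|J_z|\le k$ for all $z\in Z$;*
* *$\tau(G[A])\ge k+1$;*
* *some $v\in Z$ is linked in $G[A\cup\{v\}]$ to at least $k+2$ vertices of $A$.*

*Then $G$ is $F$-rigid.*

*Proof.* For generic parameters, the conditions on the diagonal blocks in Lemma 11 say that $N_A=\gamma_AM_A$ and $N_Z=\gamma_ZM_Z$. Here $\gamma_A=0$ if $G[A]\not\subseteq F$, and $\gamma_Z=0$ if $G[Z]\not\subseteq F$. With these side conditions, (5) is a linear system in $(\gamma_A,\gamma_Z,N_{AZ},N_{ZA})$ whose coefficients are rational in the parameters. Its nullity is at least $d(G,F)$ generically, and hence everywhere.

Specialize to $M_Z=-t\,\mathrm{Id}$ and $C_Z=2t\,\mathrm{Id}$, so that $\Sigma_Z=\mathrm{Id}$. Keep $t$ and the other parameters generic. Column $z$ of $X$ is then $x_z=(t-M_A)^{-1}y_z$, where $y_z=M_{Az}+\Sigma_AM_{zA}^\top$. Column $z$ of (5) reads
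$$t(\gamma_A-\gamma_Z)x_z-\gamma_Ay_z+N_{Az}+\Sigma_AN_{zA}^\top=0.$$
By Lemma 7, $x_v\notin W_v+\mathbb Ry_v$, since this space has dimension at most $k+1$. Hence $\gamma_A=\gamma_Z$. By Lemma 6, the sum defining each $W_z$ is direct, so $\gamma_A$ determines the solution. Thus $d(G,F)\le1$.

A nonzero solution requires $G[A]\subseteq F$, $G[Z]\subseteq F$, and $y_z\in W_z$ for all $z$. Suppose an edge of $G$ between $z$ and $j\in A$ is not in $F$. In $y_z$, its weight multiplies either $e_j$ with $j\notin J_z$, or $\Sigma_Ae_j$ with $j\notin I_z$. By Lemma 6 that vector is outside $W_z$, so $y_z\notin W_z$ generically. Therefore $d(G,F)=1$ implies $G\subseteq F$. ∎

## 6. Rooted graphs

A *tree* here has a root and all edges directed away from it. Let $\pi(i)$ be the parent of $i$, with $\pi(r)=r$ for the root. The first lemma needs no sparsity of $N$.

**Lemma 13.** *For generic parameters on a tree, the following holds. If $D=\mathcal L_N\Sigma$ is diagonal and*
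$$\mathcal L_NC+\mathcal L_MD=0,\tag{6}$$
*then $N\in\mathbb RM$.*

*Proof.* These conditions form a linear system in $(N,D)$ that is solved by $(M,-C)$. It suffices to find a limiting system of nullity one.

Take $M=\epsilon B-\Lambda$ and $C=2\Lambda$, where $\Lambda=\operatorname{diag}(\lambda_i)$ has distinct positive entries. Then $\Sigma=\mathrm{Id}+\epsilon X+O(\epsilon^2)$, where
$$X_{ij}=\frac{B_{ij}+B_{ji}}{\lambda_i+\lambda_j}.$$
Write $N=\operatorname{diag}(\gamma)M+\epsilon U$ with $U$ zero on the diagonal. The diagonal of (6) gives $D_{ii}=-2\lambda_i\gamma_i$. Since $(M\Sigma)_{ii}=-\lambda_i$, the diagonal of $\mathcal L_N\Sigma=D$ becomes $(U\Sigma)_{ii}=0$. Dividing by $\epsilon$ and passing to the limit gives
$$\sum_kU_{ik}X_{ki}=0\quad\text{for all }i.\tag{7}$$

Divide the off-diagonal equations of $\mathcal L_N\Sigma=D$ and of (6) by $\epsilon$ as well. For nonadjacent $i,j$ their limits are
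$$U_{ij}+U_{ji}=0,\qquad\lambda_jU_{ij}+\lambda_iU_{ji}=0,$$
so $U_{ij}=U_{ji}=0$. For an edge $i\to j$, put $\delta_j=\gamma_j-\gamma_i$. The limits are
$$U_{ij}+U_{ji}=-\frac{\lambda_i\delta_j}{\lambda_i+\lambda_j},\qquad\lambda_jU_{ij}+\lambda_iU_{ji}=-\lambda_i\delta_j.$$
Hence
$$U_{ji}=\frac{\lambda_i^2\,\delta_j}{\lambda_j^2-\lambda_i^2},\qquad U_{ij}=-\frac{\lambda_i\lambda_j\,\delta_j}{\lambda_j^2-\lambda_i^2}.$$
If $j$ is not the root and $\delta_k=0$ for all children $k$ of $j$, then (7) at $j$ gives $\delta_j=0$. Working up from the leaves, we find that $\gamma$ is constant and $U=0$. ∎

The next lemma is the central step.

**Lemma 14 (adding a leaf).** *Let $T$ be a tree on $m>\Delta$ vertices, and let $T^+$ be obtained by adding a leaf $v$ with parent $u$. Let $F$ have maximum degree at most $\Delta$. Then*
$$d(T^+,F)\le d(T,F).$$
*If equality holds and $m\ge8\Delta+8$, then $T$ is $F$-rigid.*

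*Proof.* On $T$, take $M=B-\Lambda$ with $\Lambda$ and $C$ generic, and write $\Sigma=\Sigma(M,C)$. We may assume that Lemma 6, with $\tau(T)=m$, holds simultaneously for the finitely many subspaces spanned by vectors of the forms $e_j$ and $Be_j$.

*Step 1: the inequality.* Let $I$ and $J$ be the sets of $F$-parents and $F$-children of $v$ in $T$, so $|I|+|J|\le\Delta$. Put
$$W=\mathbb R^J\oplus\Sigma\mathbb R^I,\qquad y=\Sigma e_u,\qquad x(t)=(t-M)^{-1}y.$$
Apply Lemma 11 with $Z=\{v\}$, $M_Z=-t$, $C_Z=2t$ and $M_{vu}=1$. For every $t>0$,
$$d(T^+,F)\le\dim\{(N,\nu)\in\mathcal D_F(\Sigma)\times\mathbb R:\ (N+\nu)x(t)\in W\}.$$
By Lemma 7, the vectors $x(t)$ for any infinite set of $t$ span $\mathbb R^m$. So $x(t)\notin W$ for all but finitely many $t$. For these $t$ the projection $(N,\nu)\mapsto N$ is injective. This proves the inequality.

Now assume equality and $m\ge8\Delta+8$. For the same values of $t$, the projection is onto $\mathcal D_F(\Sigma)$. Fix $N\in\mathcal D_F(\Sigma)$ and put
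$$D=\mathcal L_N\Sigma,\qquad Q=NM-MN,\qquad E=\mathcal L_Q\Sigma.$$
Since $\mathcal L_Q=\mathcal L_N\mathcal L_M-\mathcal L_M\mathcal L_N$, we have
$$E=-\mathcal L_NC-\mathcal L_MD.\tag{8}$$
By Lemma 13, it suffices to prove $E=0$.

*Step 2: the image of $Q$ is small.* For infinitely many $t$, the vector $x=x(t)$ satisfies $Nx=w-\nu x$ for some $w\in W$ and $\nu\in\mathbb R$. Also $Mx=tx-y$. Hence
$$Qx=tw-Mw-\nu y-Ny.$$
These vectors $x$ span $\mathbb R^m$, so
$$\operatorname{im}Q\subseteq W+MW+\mathbb Ry+\mathbb RNy.$$
Let $P_j$ consist of $j$ and its $F$-parents in $T$. We have
$$Me_j=Be_j-\lambda_je_j,\qquad M\Sigma e_i=-c_ie_i-\Sigma M^\top e_i,\qquad Ny=De_u-\Sigma N^\top e_u.$$
Moreover $M^\top e_i\in\mathbb R^{\{i,\pi(i)\}}$ and $N^\top e_u\in\mathbb R^{P_u}$. It follows that $\operatorname{im}Q\subseteq L+\Sigma\mathbb R^K$, where
$$L=\mathbb R^{I\cup J\cup\{u\}}+B\,\mathbb R^J,\qquad K=I\cup\pi(I)\cup P_u.$$
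Here
$$\dim L+|K|\le(|I|+2|J|+1)+(2|I|+\Delta+1)\le4\Delta+2.$$
Write $Q=Q_1+\Sigma Y$, with the columns of $Q_1$ in $L$ and the columns of $Y$ in $\mathbb R^K$.

*Step 3: $E$ vanishes.* Fix $j$. The vector $Q^\top e_j=M^\top N^\top e_j-N^\top M^\top e_j$ is supported on
$$K_j=P_j\cup\pi(P_j)\cup P_{\pi(j)},\qquad |K_j|\le3\Delta+3.$$
By (8), $Ee_j$ lies in the space $L_j$ spanned by $e_j$, $e_{\pi(j)}$, $Be_j$ and the unit vectors of the $F$-neighbours of $j$. Its dimension is at most $\Delta+3$.

The identity $E=Q\Sigma+\Sigma Q^\top$ gives
$$(E-Q_1\Sigma)e_j=\Sigma\,(Y\Sigma+Q^\top)e_j.$$
The left side lies in $L+L_j$, and the right side lies in $\Sigma\mathbb R^{K\cup K_j}$. The two dimensions sum to at most $8\Delta+8\le m$. By Lemma 6 both sides vanish. Since $j$ was arbitrary,
$$E=Q_1\Sigma,\qquad Q^\top=-Y\Sigma.$$
The second equation shows that $Qe_i=0$ for $i\notin K$. For such $i$ we get $Q_1e_i=-\Sigma Ye_i\in L\cap\Sigma\mathbb R^K=0$. So every column of $Q_1^\top$ lies in $\mathbb R^K$. Since $E$ is symmetric,
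$$Ee_j=\Sigma Q_1^\top e_j\in L_j\cap\Sigma\mathbb R^K=0.$$
Thus $E=0$. ∎

**Proposition 15.** *Let $F$ have maximum degree at most $\Delta$. Every tree with at least $10\Delta+8$ vertices is $F$-rigid. So is every rooted digraph with at least $10(\Delta+2)$ vertices.*

*Proof.* Order the vertices of the tree so that parents precede children. Let $T_m$ be the subtree on the first $m$ vertices, and put $d_m=d(T_m,F)$.

By Lemma 10, the vertices of $T_{2\Delta}$ have a second order in which each vertex is joined to the set $S$ of earlier vertices by at most $|S|$ edges of $F$. All pairs in a tree are linked, so Proposition 9 gives $\mathcal K_F(\Sigma)=0$ generically on $T_{2\Delta}$. The map $N\mapsto\mathcal L_N\Sigma$ therefore embeds $\mathcal D_F(\Sigma)$ in the diagonal matrices. Hence $d_{2\Delta}\le2\Delta$.

By Lemma 14, $d_m$ is nonincreasing for $m\ge2\Delta$. Consider the $2\Delta$ steps from $m=8\Delta+8$ to $m=10\Delta+8$. Either one of them is an equality, or $d_{10\Delta+8}=0$. In both cases some $T_m$ with $m\ge8\Delta+8$ is $F$-rigid. Add the remaining vertices one at a time, using Lemma 12 with $k=\Delta$.

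Now let $G$ be rooted with $p\ge10(\Delta+2)$, and let $T$ be a spanning tree. Since $p\ge10(\Delta+1)+8$, the tree $T$ is $F$-rigid and also $(F+f)$-rigid for every edge $f$. In particular $d(G,F)\le1$.

Suppose $d(G,F)=1$, and let $f$ be an edge of $G$. Then $d(T,F)=1$, so $T\subseteq F$. Also
$$1\le d(T+f,F)\le d(T+f,F+f)\le d(T,F+f)\le1.$$
Hence $\mathcal D_F(\Sigma)=\mathcal D_{F+f}(\Sigma)=\mathbb RM$ for generic parameters on $T+f$. This forces $f\in F$. So $G\subseteq F$. ∎

## 7. Several sources: proof of Theorem 4

By Proposition 15, we may assume $\tau(G)\ge22(\Delta+2)$. We grow a set $A$ that is a union of descendant sets of sources and for which $G[A]$ is $F$-rigid. Proposition 15 lets us start with one such descendant set. For every such union, no edge leaves $A$, and $\tau(G[A])\ge\tau(G)$.

Suppose $A\ne V$. Since $G$ is connected, some edge enters $A$. Let $r$ be a source that is an ancestor of its tail, and put $Z=\operatorname{De}(r)\setminus A$. Then $G[Z]$ is rooted at $r$. It suffices to show that $G[A\cup Z]$ is $F$-rigid.

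For $z\in Z$, let $R_z$ be the set of vertices of $A$ reachable from $z$ in $G[A\cup\{z\}]$. The union of the sets $R_z$ is $\operatorname{De}(r)\cap A$.

**Case 1: $|Z|\ge10(\Delta+2)$.** The graph $G[Z]$ is $F$-rigid by Proposition 15. Some $v\in A$ has a parent in $Z$, so it is linked in $G[Z\cup\{v\}]$ to all of $Z$. Apply Lemma 12 with $k=\Delta$ and the roles of $A$ and $Z$ exchanged.

**Case 2: $|R_z|\ge\Delta+2$ for some $z$.** Add the vertices of a path from $r$ to $z$ one at a time, starting at $z$ and ending at $r$. Then add the other vertices of $Z$, each after one of its parents. When a vertex is added, it is linked in the current graph to all of $R_z$. So each current graph has $\tau\ge\Delta+2$, and Lemma 12 applies at every step with $k=\Delta$.

**Case 3: $|Z|<10(\Delta+2)$ and $|R_z|\le\Delta+1$ for all $z$.** The union of the $R_z$ has at least $\tau(G)-|Z|\ge|Z|+2\Delta+1$ elements. Fix any $z_0\in Z$. By adding sets one at a time, choose $Z_0\subseteq Z$ containing $z_0$ such that $R=\bigcup_{z\in Z_0}R_z$ satisfies
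$$|Z|+2\Delta+1\le|R|\le|Z|+3\Delta+1.$$
Let $G_0$ be $G[A\cup Z]$ with the edges from $Z\setminus Z_0$ to $A$ deleted. We show that $G_0$ is $F$-rigid.

Take generic parameters on $G_0$, and define $X$ by (4), where now $M_{ZA}=0$. The space $\mathbb R^R$ is $M_A$-invariant and contains the columns of $M_{AZ}$. Hence $X$ vanishes outside the rows $R$. Its rows in $R$ form the $(R,Z)$ block of the covariance of the rooted graph $G_0[Z\cup R]$, because that block solves the same equation.

Apply Lemma 6 to this rooted graph with $I=Z$ and $L=\mathbb R^{Z\cup J}$, for every $J\subseteq R$ with $|J|\le2\Delta+1$. The lower bound on $|R|$ permits this, and we obtain:
$$\text{if }Xa\text{ has at most }2\Delta+1\text{ nonzero entries, then }a=0.\tag{9}$$

Let $N$ solve the system of Lemma 11. Since $G[A]$ is $F$-rigid, $N_A=\gamma M_A$ for some $\gamma$. Subtracting $\gamma$ times (4) from (5) gives
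$$P\,\Sigma_Z+\Sigma_AN_{ZA}^\top=0,\tag{10}$$
where
$$P=X(N_Z-\gamma M_Z)^\top\Sigma_Z^{-1}+N_{AZ}-\gamma M_{AZ}.$$
Column $z$ of $P$ is supported on $R\cup J_z$, and column $z$ of $N_{ZA}^\top$ is supported on $I_z$. Regard (10) as a linear system for arbitrary matrices with these supports. At $\Sigma_Z=\mathrm{Id}$ it has only the zero solution, by Lemma 6 and the inequality $|R|+\Delta\le\tau(G[A])$. By specialization the same holds generically. So $P=0$ and $N_{ZA}=0$.

Each column of $N_{AZ}-\gamma M_{AZ}$ has at most $\Delta+(\Delta+1)$ nonzero entries. So $P=0$ and (9) give $N_Z=\gamma M_Z$, and then $N_{AZ}=\gamma M_{AZ}$. Thus $N=\gamma M$, which can be nonzero only if $G_0\subseteq F$. By Lemma 11, $G_0$ is $F$-rigid.

Finally, $d(G[A\cup Z],F)\le d(G_0,F)\le1$. If the left side equals $1$, then $G_0\subseteq F$ for every choice of $z_0$. These graphs cover all edges of $G[A\cup Z]$, so $G[A\cup Z]$ is $F$-rigid.

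This proves Theorem 4, and with it Theorem 1. ∎

## 8. Random digraphs: proof of Theorem 3

If $q>1/2$, then $e(G)>\binom p2$ with probability tending to one. In that case $\dim\mathbb R^G>\binom{p+1}2$, so $\mathcal K_G(\Sigma)\ne0$ for every $\Sigma$, and $M$ is not identifiable.

Let $q<1/2$. It suffices to show that $G$ is $G$-rigid with probability tending to one. Examine the vertices in order, keeping a set $S$ of accepted vertices. Accept the first vertex. For each later vertex, reveal its edges to and from $S$, and proceed as follows.

* While $|S|<40$, accept it if its only such edge comes from the last accepted vertex.
* Once $|S|\ge40$, accept it if it has a parent in $S$ and is joined to $S$ by at most $|S|-2$ edges.

The first $40$ accepted vertices induce a directed path. This path is $G$-rigid by Proposition 15 with $\Delta=2$. By Lemma 12 with $k=|S|-2$, each later acceptance keeps $G[S]$ rooted and $G$-rigid.

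Given the past, the acceptance probability is a number $a_s>0$ that depends only on $q$ and $s=|S|$. For $s\ge40$,
$$1-a_s\le(1-q)^s+\Pr\{\operatorname{Bin}(2s,q)>s-2\}.$$
This decays exponentially in $s$, because $q<1/2$. The expected number of rejected vertices is therefore at most $\sum_{s\ge1}(1-a_s)/a_s<\infty$, uniformly in $p$. So, with probability tending to one, at most $\log p$ vertices are rejected.

By Chernoff's inequality and a union bound, with probability tending to one every vertex has in-degree greater than $\log p$ and degree at most $p-\log p-2$. On these events the rejected vertices can be added at the end, one at a time, by Lemma 12. Hence $G$ is $G$-rigid. ∎
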